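# On the embedding of Lévy processes with irregular jumps in the Brownian filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Lévy process whose upward jumps are not summable and whose small downward jumps are of lower order. Suppose that the tail of its Lévy measure does not oscillate too strongly at the origin; regular variation is enough. It is shown that $X$ can be embedded in Brownian motion by a regenerative time change which uses no extra randomness if and only if $X$ has no Brownian component. The Lévy measure need not be smooth and may be purely atomic. This answers a question of Vidmar and Warren for this class of processes. The time change is explicit: the Brownian path is cut into pieces by a rule of Azéma–Yor type, and the main step is to prove that this can be done in only one way.

## 0. Introduction

Monroe [5, 6] proved that every semimartingale has the law of $(B_{\tau_u})_{u\ge0}$, where $B$ is a Brownian motion and $\tau$ is an increasing family of stopping times. The filtration in this theorem may be larger than that generated by $B$. A single distribution can be embedded without such an enlargement (see [7] for a survey), but a process with infinitely many jumps is embedded by a passage to the limit, in which measurability with respect to $B$ may be lost.

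Vidmar and Warren [10] studied this problem for Lévy processes and *regenerative* time changes, those for which $(\tau,B)$ starts afresh at each $\tau_u$. They proved that a Lévy process with a Brownian component, other than a multiple of Brownian motion, has no regenerative embedding in the filtration of $B$. They then asked which Lévy processes without a Brownian component do have one. Their positive examples come from stochastic differential equations with strong solutions; in particular, Bessel processes yield one-sided stable processes.

Let $\nu$ be a Lévy measure and let

$$\bar\nu(x):=\nu([x,\infty[)\qquad\text{and}\qquad m(x):=\int_x^1\bar\nu(y)\,\mathrm dy .$$

This article answers the question whenever

$$m(0+)=\infty, \tag{1}$$

$$\limsup_{x\to0+}\frac{x\bar\nu(x)}{m(x)}\le1 \tag{2}$$

and, for some $x_0>0$,

$$\int_{]-x_0,0[}\frac{\nu(\mathrm dy)}{\bar\nu(|y|)}<\infty. \tag{3}$$

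By Theorem 5.1, a Lévy process satisfying these conditions has a regenerative embedding in the filtration of $B$ if and only if it has no Brownian component. Condition (1) says that the upward jumps are not summable, and (3) that the downward jumps are of lower order. Condition (2) only restricts oscillation, since the corresponding lower limit is always at most $1$ (Remark 5.2). No density is required: the measure $\sum_{n\ge1}3^n\delta_{2^{-n}}$ is allowed, for example. The full classification is not obtained here, as nothing is proved for symmetric processes or for tails which violate (2).

Section 1 collects the results which are quoted. Section 2 introduces *cut sets*, closed null sets each of whose gaps ends when $B$ has fallen far enough from its maximum over that gap. This is the stopping rule of Azéma and Yor [1], in the excursion form due to Rogers [9], and a cut set is easily built on a larger space by a change of time. In Section 3 it is shown that two cut sets for the same Brownian motion coincide, so the larger space is not needed. The gaps of the two sets need not be nested, and the proof shows that a gap outlives the one in which it began too rarely to sustain a difference between them. Gaps of two coupled sets are also compared in [10], Proposition 3.1, to the opposite effect, and the requirement that no time be spent in the set has a precedent in the uniqueness theorem of Bass, Burdzy and Chen [2]. Section 4 fits the rule to a given Lévy process and Section 5 contains the embedding. An elementary inequality is deferred to Appendix A.

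*0.1. Conventions*

Filtrations are complete and right continuous, and $B$ is a Brownian motion, started at $0$, for the filtration $(\mathcal F_t)_{t\geq 0}$ in use. Statements about paths hold almost surely. The drift coefficient $b$ of a Lévy process is taken with respect to the cut-off function $1_{[-1,1]}$.

*0.2. Notation*

The shifted path $s\mapsto w(t+s)-w(t)$ is written $\Delta_tw$, and $\inf\emptyset:=\infty$. A *gap* of a closed set $R\subseteq[0,\infty[$ containing $0$ is a connected component of $[0,\infty[\,\setminus R$. A gap is *born* at its left endpoint.

## 1. Regenerative time changes and drawdowns

**Definition 1.1** ([10], Definition 2.1). A non-trivial, increasing, right-continuous family $\tau$ of finite stopping times is a *regenerative time change* if, for all $u\ge0$, the pair $(\Delta_u\tau,\Delta_{\tau_u}B)$ is independent of $\mathcal F_{\tau_u}$ and has the law of $(\tau,B)$. It is *natural* if it is measurable with respect to $B$. A process will be called *embeddable* if it has the law of $B_\tau$ for some natural regenerative time change $\tau$.

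**Theorem 1.2** ([10], Remark 2.3, Propositions 2.13 and 3.6, Theorem 3.2).

(i) *Let $R$ be an unbounded closed set, progressive for the filtration of $B$, which contains $0$ as a non-isolated point. Let $D_t:=\inf(R\cap{]t,\infty[})$ and suppose that, for all $t\ge0$, the pair $((R\cap[D_t,\infty[)-D_t,\Delta_{D_t}B)$ is independent of $\mathcal F_{D_t}$ and has the law of $(R,B)$. Then the inverse $\tau$ of a local time of $R$ is a natural regenerative time change whose range has closure $R$. Furthermore, $B_\tau$ is a Lévy process and the pieces of $B$ over the gaps of $R$, indexed by local time, form a Poisson point process.*

(ii) *An embeddable Lévy process with a non-zero Brownian component is a multiple of Brownian motion.*

Let $\sigma$ be a finite stopping time. By the theorems of Lévy and Itô ([8], Chapters VI and XII), the excursions of $\Delta_\sigma B$ below its running maximum, indexed by the level $r$ of that maximum, form a Poisson point process independent of $\mathcal F_\sigma$. Under its characteristic measure, the excursions which reach depth $y$ have mass $1/y$, and the time taken to reach depth $y$ or to end has integral $y$. The exponential and compensation formulae give the following lemma, the first part of which is due to Lehoczky [4].

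**Lemma 1.3.** *Let $f>0$ be an $\mathcal F_\sigma$-measurable Borel function, and stop when the excursion at some level $r$ first reaches depth $f(r)$. Given $\mathcal F_\sigma$, the level $r$ is reached with probability*

$$p(r):=\exp\Big(-\int_0^r\frac{\mathrm dr'}{f(r')}\Big).$$

*If $f$ is finite, the expected time spent with the maximum in $\mathrm dr$ is $p(r)f(r)\,\mathrm dr$. If $y(r)\le f(r)$, the expected number of excursions at levels in $\mathrm dr$ which reach depth $y(r)$ is $p(r)\,\mathrm dr/y(r)$.*

## 2. Profiles and cut sets

**Definition 2.1.** Let $k>0$ and let $\varphi:{]0,k]}\to\mathbb R$ be a Borel function such that $-2r\le\varphi(r)\le2r/3$. Put

$$g(r):=r-\varphi(r),\qquad H(r):=\exp\Big(-\int_r^k\frac{\mathrm dr'}{g(r')}\Big),\qquad v(r):=\int_0^r\frac{g(r')}{H(r')}\,\mathrm dr',$$

with $H:=1$ on $[k,\infty[$. The function $\varphi$ is a *profile* if $v(k)<\infty$.

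Since $r/3\le g(r)\le3r$, it holds that $H(0+)=0$ and $H(3r)\le27H(r)$. If $3r\le k$ then $v(r)\ge r^2/(6H(r))$ and $v(3r)-v(r)\le12r^2/H(r)$, so

$$v(3r)\le73\,v(r). \tag{4}$$

**Definition 2.2.** For a gap born at $\gamma$, the *displacement* and the *height* at time $t>\gamma$ are

$$V_t:=B_t-B_\gamma\qquad\text{and}\qquad S_t:=\max_{\gamma\le s\le t}(B_s-B_\gamma).$$

A *cut set* for the profile $\varphi$ is a random closed set $R\ni0$ of zero Lebesgue measure such that $t\mapsto\sup(R\cap[0,t])$ is adapted and every gap has the following properties: its height is strictly positive for all $t>\gamma$, and its right endpoint is

$$\inf\{t>\gamma:\ S_t<k\text{ and }V_t\le\varphi(S_t)\}.$$

Thus a gap of height $S<k$ ends when $B$ falls by $g(S)$ from its maximum, with final displacement $\varphi(S)$, and a gap is infinite precisely when its height reaches $k$. A *dip* of a gap is an excursion of $V$ below its maximum $S<k$ which reaches $0$ and for which $\varphi(S)<0$.

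A *class* is a random collection $\mathcal C$ of gaps such that, at any stopping time lying in a gap, it is known whether that gap belongs to $\mathcal C$. Its *weight* $\mu(\mathcal C)$ is the expected number of infinite gaps in $\mathcal C$.

**Lemma 2.3.** *Let $R$ be a cut set, let $\mathcal C$ be a class and let $r\in{]0,k]}$.*

(i) *At a stopping time lying in a gap, the conditional probability that the gap is infinite is at most $H(S)$, with equality if $V=S$.*

(ii) *The expected number of gaps in $\mathcal C$ which reach height $r$ is $\mu(\mathcal C)/H(r)$.*

(iii) *The expected time spent by gaps in $\mathcal C$ at heights below $r$ is $\mu(\mathcal C)v(r)$.*

(iv) *If $F\ge0$ is Borel then the sum of $F(S)$ over all dips of gaps in $\mathcal C$ has expectation*

$$\mu(\mathcal C)\int_{\{\varphi<0\}}\frac{F(r)}{rH(r)}\,\mathrm dr.$$

*The first time $T$ at which a gap has height $k$ satisfies $\mathbb E[T]=v(k)$.*

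**Proof.** To become infinite, a gap must return to its maximum and then survive up to height $k$, so (i) follows from Lemma 1.3.

Fix $\eta>0$. Only finitely many gaps reach height $\eta$ in any bounded interval of time, and they do so at a sequence of stopping times. Applying (i) at each of these gives (ii). A gap of height $\eta$ reaches height $r$ with probability $H(\eta)/H(r)$, so the rest of Lemma 1.3 gives (iii) and (iv) for heights above $\eta$; now let $\eta\to0$.

Finally, let $\mathcal C$ consist of all gaps. As $R$ is null, (iii) shows that $\mathbb E[T]=\mu(\mathcal C)v(k)\le v(k)$. Hence $T$ is finite and $\mu(\mathcal C)=1$. □

**Proposition 2.4.** *For every profile there is a filtered probability space carrying a Brownian motion $B$ and a cut set in which $0$ is not isolated.*

**Proof.** Let $W$ be a Brownian motion, let $U:=W-\inf_{s\le\cdot}W_s$, let $T_1$ be the time at which $U$ hits $1$ and let $U^*$ be the maximum of $U$ since its last zero. The inverse $\Lambda:{]0,1]}\to{]0,k]}$ of $H$ has almost-everywhere derivative $G(z):=g(\Lambda(z))/z$. Let $K_t:=G(U_t^*)$ if $U_t>0$ and $t<T_1$, and let $K_t:=1$ otherwise.

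Up to time $T_1$, the expected number of excursions of $U$ which reach $z$ is $1/z$. Lemma 1.3, for excursions which end on falling by $z$ from the maximum $z$, therefore gives

$$\mathbb E\Big[\int_0^{T_1}K_t^2\,\mathrm dt\Big]=\int_0^1G(z)^2\,\mathrm dz=v(k)<\infty.$$

Thus $N:=\int K\,\mathrm dW$ is a continuous local martingale whose quadratic variation $A$ is strictly increasing and unbounded. Write $N=B\circ A$, where $B$ is a Brownian motion for the time-changed filtration.

On an excursion of $U$ which begins at $\gamma$, and before $T_1$, the Azéma–Yor formula [1] gives

$$N_t-N_\gamma=\Lambda(U_t^*)-G(U_t^*)(U_t^*-U_t).$$

(This is applied from the time at which $U=\eta$, and then $\eta\to0$. The formula extends from smooth to bounded Borel $G$ by the monotone-class theorem.) Hence the running maximum of $N-N_\gamma$ is $\Lambda(U^*)$, and the fall from it first equals $U^*G(U^*)=g(\Lambda(U^*))$ when $U$ returns to $0$.

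The image under $A$ of $\{t\le T_1:U_t=0\}$ is null, since $\int1_{\{U=0\}}\,\mathrm dA=0$, so it is the required cut set. □

## 3. Uniqueness of the cut set

**Definition 3.1.** Let $\rho\in{]1/2,2/3]}$ and $I<\log2$ be the constants given by Lemma A.1. Fix $\varepsilon_0>0$ so small that $\theta:=\exp(-I-3\varepsilon_0)$ satisfies

$$2\theta-1>54\varepsilon_0. \tag{5}$$

A profile $\varphi$ is *tame* if there is a non-decreasing function $\psi\ge\varphi$ such that $0\le\psi(r)\le\rho r$ and the set $E:=\{\varphi\ne\psi\}$ satisfies $\int_E\mathrm dr/r\le\varepsilon_0$.

Until Theorem 3.6 has been proved, $R^1$ and $R^2$ are cut sets for the same tame profile, Brownian motion and filtration. Classes may contain gaps of both sets, and weights are summed over the two.

**Definition 3.2.** A gap of one set, born at $\gamma$, is of exactly one of three kinds.

- It is *shared* if the other set has a gap born at $\gamma$. The two gaps are then equal.
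- It is *free* if $\gamma$ belongs to the other set but the gap is not shared.
- It is *young* if $\gamma$ lies in a gap of the other set, called its *host*.

A host is never shared. A young gap is *low* if, at time $\gamma$, its host has height below $k$ and strictly negative displacement; otherwise it is *ordinary*. The classes of free, young, low and ordinary gaps are denoted by $\mathcal U$, $\mathcal Y$, $\mathcal L$ and $\mathcal O$, respectively.

**Lemma 3.3.** $\mu(\mathcal U)=0$.

**Proof.** Let $0<\varepsilon<k/3$ and let $\mathcal Y_\varepsilon$ be the class of young gaps whose host had height at most $\varepsilon$ at their birth.

Suppose that a free gap, born at $\gamma$, has height below $\varepsilon$ at time $t$. As the other set is null, for almost all such $t$ it has a gap containing $t$. That gap is born strictly after $\gamma$, so it belongs to $\mathcal Y_\varepsilon$. Its height at time $t$ is below $3\varepsilon$, because the displacement of the free gap has stayed in $]-2\varepsilon,\varepsilon[$. By Lemma 2.3(iii) and (4),

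$$\mu(\mathcal U)v(\varepsilon)\le\mu(\mathcal Y_\varepsilon)v(3\varepsilon)\le73\,\mu(\mathcal Y_\varepsilon)v(\varepsilon).$$

A host has strictly positive height and there are just two infinite gaps, so $\mu(\mathcal Y_\varepsilon)\to0$ as $\varepsilon\to0$, by bounded convergence. □

**Lemma 3.4.** $\mu(\mathcal L)\le27\varepsilon_0\,\mu(\mathcal Y)$.

**Proof.** A low gap is born during a dip of its host. For a dip at height $r$, let $\sigma$ be the time at which the host's displacement reaches $0$ and let $\sigma'$ be the time at which the dip or the host ends. On $[\sigma,\sigma']$ the Brownian motion stays in an interval of length $g(r)\le3r$.

A gap born in $[\sigma,\sigma'[$ and still in progress at $\sigma'$ therefore has height at most $3r$ at that time. By Lemma 2.3(i), it is infinite with conditional probability at most $H(3r)$.

The dips at heights above any $\eta>0$ occur at a sequence of stopping times. Sum over them and let $\eta\to0$. Hosts are free or young and $\{\varphi<0\}\subseteq E$, so Lemmas 2.3(iv) and 3.3 give

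$$\mu(\mathcal L)\le\mu(\mathcal Y)\int_E\frac{H(3r)}{rH(r)}\,\mathrm dr\le27\varepsilon_0\,\mu(\mathcal Y).\qquad\square$$

**Lemma 3.5.** *If $C$ is the expected number of infinite ordinary gaps whose host is also infinite then $C\ge\theta\mu(\mathcal O)$.*

**Proof.** Let $\sigma$ be a stopping time at which an ordinary gap first reaches height $\eta<k$ while its host is in progress. It will be shown that, given $\mathcal F_\sigma$, both gaps are infinite with probability at least $\theta H(\eta)$. This is clear if the host has already reached height $k$, so suppose it has not.

Let $\delta\ge0$ be the displacement of the host at the birth of the young gap, and let $r_1+\delta$ be the height of the host at time $\sigma$. When the young gap has height $r$, a fall from its maximum ends the host on reaching a depth $f(r)$, described as follows.

- If $\eta<r<r_1$ then $f(r)>r$. Indeed, the host's height has not changed since the young gap was born, so the host ends strictly below the level at which that gap began.
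- If $r_1<r<k-\delta$ then the gaps have the same maximum and $f(r)=g(r+\delta)$.
- If $r>k-\delta$ then $f(r)=\infty$.

Extend $\psi$ to be constant beyond $k$ and let $h(r):=1/(r-\psi(r))$. Then $1/r\le h(r)\le3/r$ and $1/g\le h$, with $1/g=h$ off $E$. In each of the three cases it follows that

$$\Big(\frac1{f(r)}-\frac1{g(r)}\Big)^+\le\big(h(r+\delta)-h(r)\big)^++\frac3r1_E(r).$$

By Lemmas 1.3 and A.1, the young gap reaches height $k$ without the host ending with conditional probability

$$\exp\Big(-\int_\eta^k\max\Big\{\frac1f,\frac1g\Big\}\Big)\ge H(\eta)\exp(-I-3\varepsilon_0)=\theta H(\eta).$$

On this event the host reaches height $k$ as well, which proves the claim.

By Lemma 2.3(i), the young gap is infinite with conditional probability exactly $H(\eta)$. Summing over $\sigma$ shows that $C$ is at least $\theta$ times the expected number of infinite ordinary gaps which reach height $\eta$ while their host is in progress. This last quantity increases to $\mu(\mathcal O)$ as $\eta\to0$. □

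**Theorem 3.6.** *Two cut sets for the same tame profile, Brownian motion and filtration are equal.*

**Proof.** Suppose that the infinite gap of $R^i$ is young and that its host is the infinite gap of $R^j$. The latter is either free or young. If it is young then its own host is an earlier gap of $R^i$, and so is finite.

The expected number of infinite young gaps with a finite host is at most $\mu(\mathcal O)-C+\mu(\mathcal L)$. Hence, by Lemma 3.3,

$$C\le\mu(\mathcal O)-C+\mu(\mathcal L),$$

and Lemma 3.5 gives $(2\theta-1)\mu(\mathcal O)\le\mu(\mathcal L)$. Adding $(2\theta-1)\mu(\mathcal L)$ to both sides and using Lemma 3.4,

$$(2\theta-1)\mu(\mathcal Y)\le2\theta\mu(\mathcal L)\le54\varepsilon_0\,\mu(\mathcal Y).$$

As $\mu(\mathcal Y)\le2$, it follows from (5) that $\mu(\mathcal Y)=0$. By Lemma 2.3(ii) there are no free or young gaps, so every gap is shared. □

**Corollary 3.7.** *For a tame profile there is a cut set $R(B)$ in the filtration generated by $B$, and $0$ is not isolated in it. Every cut set for $B$, in any filtration, equals $R(B)$.*

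**Proof.** This is the argument of Yamada and Watanabe [11]. Take the cut set from Proposition 2.4 and encode it by the càdlàg process $\gamma_t:=\sup(R\cap[0,t])$. Since $\gamma$ is adapted, the conditional law of $\gamma|_{[0,t]}$ given $B$ depends only on $B|_{[0,t]}$.

Let $\gamma^1$ and $\gamma^2$ be conditionally independent copies of $\gamma$, given $B$. Then $B$ is a Brownian motion for the filtration generated by $(B,\gamma^1,\gamma^2)$, and both copies define cut sets. They are equal, by Theorem 3.6, so $\gamma$ is an adapted function of $B$. The last claim is another application of Theorem 3.6. □

## 4. The profile of a Lévy process

In this section $\nu$ satisfies (1)–(3) and $b$ is any real number.

**Definition 4.1.** For small $a\in{]0,1[}$, let

$$q_0:=\nu(\{|y|\ge a\})>0,\qquad c:=-b+\int_{\{a\le|y|\le1\}}y\,\nu(\mathrm dy)$$

and let $I_n:=[2^{-n-1}a,2^{-n}a[$ for all $n\ge0$. Divide $]q_0,\infty[$ into consecutive intervals of lengths

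$$\nu(I_0),\quad\nu(-I_0),\quad\nu(I_1),\quad\nu(-I_1),\quad\ldots$$

On each of them, let $J$ be a non-increasing function which carries Lebesgue measure to the restriction of $\nu$ to the corresponding set $\pm I_n$. Thus $J$ carries Lebesgue measure on $]q_0,\infty[$ to the restriction of $\nu$ to $]-a,a[$.

Let $x(q):=J(q)$ if $J(q)>0$ and let $x(q):=2^{-n-1}a$ if $J(q)\in-I_n$; the function $x$ is non-increasing. Finally, let

$$s(q):=\frac1q\Big(c+\int_{q_0}^qJ(q')\,\mathrm dq'\Big)\qquad\forall q\ge q_0.$$

**Lemma 4.2.** *If $a$ is sufficiently small then $x(q)\le\rho s(q)$ for all $q>q_0$.*

**Proof.** As $x\to0$, it holds that

$$\nu(]-\infty,-x])=o(\bar\nu(x))\qquad\text{and}\qquad\int_{[-1,-x]}|y|\,\nu(\mathrm dy)=o(m(x)). \tag{6}$$

Both claims follow by dominated convergence for the finite measure $\nu(\mathrm dy)/\bar\nu(|y|)$ in (3). For the first, $\bar\nu(|y|)/\bar\nu(x)$ is at most $1$ when $|y|\ge x$ and tends to $0$. For the second, (2) gives $|y|\bar\nu(|y|)\le2m(|y|)$ for small $y$, and $m(|y|)/m(x)$ behaves in the same way, by (1).

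Now fix $q$ and write $x=x(q)<a$. Let $\nu_q$ be the sum of the restriction of $\nu$ to $\{|y|\ge a\}$ and the image under $J$ of Lebesgue measure on $]q_0,q]$. Then $\nu_q\le\nu$ has mass $q$, is carried by $\{|y|\ge x\}$ and agrees with $\nu$ on $]x,\infty[$. Furthermore, $qs(q)=-b+\int_{[-1,1]}y\,\nu_q(\mathrm dy)$. Hence, by (1) and (6),

$$q\,(s(q)-x)\ge\int_{]x,1]}(y-x)\,\nu(\mathrm dy)-2\int_{[-1,-x]}|y|\,\nu(\mathrm dy)-O(1)=(1-o(1))\,m(x)$$

and $q\le(1+o(1))\bar\nu(x)$. The error terms are uniform in $q$ as $a\to0$. By (2), it follows that $s(q)\ge(2-o(1))x$, which suffices because $\rho>1/2$. □

**Proposition 4.3.** *If $a$ is sufficiently small then $s$ is a decreasing bijection from $[q_0,\infty[$ onto $]0,k]$, where $k:=c/q_0$. The function $\varphi:=J\circ s^{-1}$, extended by $\varphi(k):=\rho k$, is a tame profile such that*

$$H(s(q))=\frac{q_0}q\qquad\text{and}\qquad v(k)=k^2+\frac1{q_0}\int_{]-a,a[}y^2\,\nu(\mathrm dy). \tag{22'}$$

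**Proof.** By Lemma 4.2, $-2s\le-2x\le J\le x\le\rho s$. The derivative $s'=-(s-J)/q$ therefore lies between $-3s/q$ and $-s/(3q)$. Thus $s$ is a locally bi-Lipschitz bijection as claimed, and $\varphi$ obeys the bounds in Definition 2.1.

The substitution $r=s(q)$ gives $\mathrm dr/g(r)=-\mathrm dq/q$, whence the formula for $H$ and

$$v(k)=\frac1{q_0}\int_{q_0}^\infty(s-J)^2\,\mathrm dq.$$

Since $J$ is square integrable, so is $s$, by Hardy's inequality; thus $v(k)<\infty$. As $(qs^2)'=J^2-(s-J)^2$, the function $qs^2$ has a limit at infinity, which must be $0$ because $s^2$ is integrable. Integrating this identity gives the formula for $v(k)$.

Let $\psi:=x\circ s^{-1}$, with $\psi(k):=\rho k$. This is non-decreasing, $\varphi\le\psi$ and $0\le\psi(r)\le\rho r$. If $J(q)<0$ then $q\ge\bar\nu(|J(q)|)$, so

$$\int_E\frac{\mathrm dr}r=\int_{\{J<0\}}\frac{s-J}s\,\frac{\mathrm dq}q\le3\int_{]-a,0[}\frac{\nu(\mathrm dy)}{\bar\nu(|y|)}.$$

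By (3), this is at most $\varepsilon_0$ if $a$ is small. □

## 5. The embedding

**Theorem 5.1.** *Let $X$ be a Lévy process such that the Lévy measure of $X$, or that of $-X$, satisfies (1)–(3). Then $X$ is embeddable if and only if it has no Brownian component.*

**Proof.** Necessity is Theorem 1.2(ii). For sufficiency, by the symmetry of $B$, suppose that the Lévy measure $\nu$ of $X$ satisfies (1)–(3), and let $b$ be its drift coefficient. Take $a$ and $\varphi$ as in Proposition 4.3, let $R(B)$ be as in Corollary 3.7 and let $T$ be as in Lemma 2.3.

Let $\kappa(B)$ be a finite stopping time for the filtration of $B$ such that $k+B_\kappa$ has the law of $\nu$ restricted to $\{|y|\ge a\}$ and divided by $q_0$. If $Q$ is the quantile function of this law and $\Phi$ is the standard normal distribution function, Doob's choice [7] is

$$\kappa:=\inf\{t\ge1:k+B_t=Q(\Phi(B_1))\}.$$

Put $\zeta(B):=T+\kappa(\Delta_TB)$, $\zeta_0:=0$ and $\zeta_{n+1}:=\zeta_n+\zeta(\Delta_{\zeta_n}B)$, and let

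$$R^\sharp(B):=\bigcup_{n\ge0}\big(\zeta_n+R(\Delta_{\zeta_n}B)\big).$$

In words, each gap which reaches height $k$ is ended by the rule $\kappa$, after which the cutting starts again. Call such gaps *long* and the others *short*. As $\zeta_n\to\infty$, the set $R^\sharp$ is closed and unbounded, and it is progressive for the filtration of $B$.

Fix $t$ and let $D:=\inf(R^\sharp\cap{]t,\infty[})$. Condition on the event $\{\zeta_n\le D<\zeta_{n+1}\}\in\mathcal F_D$. The part of $\zeta_n+R(\Delta_{\zeta_n}B)$ from $D$ onwards, shifted to the origin, is a cut set for $\Delta_DB$, so it equals $R(\Delta_DB)$ by Corollary 3.7. It follows that

$$(R^\sharp\cap[D,\infty[)-D=R^\sharp(\Delta_DB).$$

By the strong Markov property, Theorem 1.2(i) applies. Let $\tau$ be the resulting natural regenerative time change, normalised so that long gaps occur at rate $q_0$. It remains to identify the Lévy process $B_\tau$, whose jumps are the final displacements of the gaps.

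By Lemma 1.3, gaps reaching height $r$ occur at rate $q_0/H(r)$, which equals $q$ when $r=s(q)$. A short gap with final height $s(q)$ has final displacement $J(q)$. Thus the short gaps contribute the restriction of $\nu$ to $]-a,a[$. The long gaps contribute the rest of $\nu$, by the choice of $\kappa$.

Let $X'$ be $B_\tau$ with its jumps of modulus at least $a$ removed, and let $e$ be the time of the first such jump. Then $e$ is exponential with rate $q_0$, is independent of $X'$ and satisfies $B_T=X'_e+k$. Write $\mathbb E[X_1']=-c'$ and let $\beta^2$ be the variance of the Brownian component of $X'_1$. Since $\mathbb E[T]=v(k)<\infty$, Wald's identities give

$$0=\mathbb E[B_T]=k-\frac{c'}{q_0}$$

and

$$v(k)=\mathbb E[B_T^2]=\frac{c'^2}{q_0^2}+\frac1{q_0}\Big(\beta^2+\int_{]-a,a[}y^2\,\nu(\mathrm dy)\Big).$$

The first shows that $c'=c$, so $B_\tau$ has drift coefficient $b$. The second, compared with the formula for $v(k)$ in Proposition 4.3, shows that $\beta=0$. Hence $B_\tau$ has the law of $X$. □

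**Remark 5.2.** Under (1), the lower limit of $x\bar\nu(x)/m(x)$ is always at most $1$. Otherwise $xm(x)$ would be non-increasing near the origin, which contradicts the integrability of $m$. Thus (2) holds whenever the ratio converges.

It also holds if $\limsup_{x\to0+}\bar\nu(x)/\bar\nu(2x)\le3$. Indeed, if $\lambda>3$ and $N\ge1$ then, for all sufficiently small $x$,

$$m(x)\ge\sum_{j<N}2^jx\,\bar\nu(2^{j+1}x)\ge x\bar\nu(x)\sum_{j<N}2^j\lambda^{-j-1},$$

and the last sum tends to $1/(\lambda-2)$ as $N\to\infty$. In particular, Theorem 5.1 applies to the purely atomic measures $\sum_{n\ge1}\lambda^n\delta_{2^{-n}}$ for all $\lambda\in[2,3]$.

**Corollary 5.3.** *Let $X$ be a Lévy process with no downward jumps, whose jumps are not summable and whose tail $\bar\nu$ is regularly varying at $0$. Then $X$ is embeddable if and only if it has no Brownian component.*

**Proof.** The index of $\bar\nu$ is $-\alpha$ for some $\alpha\in[1,2]$, since $\bar\nu(x)$ is not integrable at $0$ but $x\bar\nu(x)$ is. By Karamata's theorem ([3], Section 1.5), the ratio in (2) converges to $\alpha-1\le1$. □

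**Corollary 5.4.** *Let $X$ be a spectrally positive stable process of index $\alpha\in{]1,2[}$. If $Y$ is an independent Lévy process with no Brownian component, whose Lévy measure integrates $|y|^\alpha$ near $0$, then $X+Y$ is embeddable.*

**Proof.** The upper tail for $X+Y$ is asymptotic to a multiple of $x^{-\alpha}$, which gives (1) and (2). The assumption on $Y$ then gives (3). □

**Corollary 5.5.** *If $X$ is as in Theorem 5.1, has no Brownian component and is a square-integrable martingale then $\tau$ may be chosen so that $\mathbb E[\tau_u]=\mathbb E[X_u^2]$ for all $u\ge0$.*

**Proof.** As $X$ is centred, the law prescribed for $k+B_\kappa$ has mean $c/q_0=k$. Hence $\kappa$ may be taken to be the Azéma–Yor stopping time [1], whose expectation is the variance of that law. By Proposition 4.3,

$$\mathbb E[\zeta]=v(k)+\mathbb E[\kappa]=\frac1{q_0}\int y^2\,\nu(\mathrm dy).$$

Since $\zeta=\tau_e$, Wald's identity for the subordinator $\tau$ gives $\mathbb E[\tau_1]=q_0\mathbb E[\zeta]=\mathbb E[X_1^2]$. □

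## Appendix A. An integral inequality

**Lemma A.1.** *There exist $\rho\in{]1/2,2/3]}$ and $I<\log2$ with the following property. If $\psi$ is non-decreasing on $]0,\infty[$, with $0\le\psi(r)\le\rho r$, and $h(r):=1/(r-\psi(r))$, then*

$$\int_0^\infty\big(h(r+\delta)-h(r)\big)^+\,\mathrm dr\le I\qquad\forall\delta\ge0.$$

**Proof.** By scaling, it suffices to take $\delta=1$. For $\rho\in[1/2,2/3]$, let $\lambda:=1/(1-\rho)$, so that $h(r)\le\lambda/r$. Let

$$\omega(r):=\Big(1-\frac1{\rho(r+1)}\Big)^+$$

for $r\ge0$, with $\omega(r):=0$ for $r<0$; note that $\omega$ vanishes on $[0,1/2]$.

If $d(r):=\psi(r+1)-\psi(r)$ then

$$h(r+1)-h(r)=(d(r)-1)\,h(r)h(r+1).$$

Since $0\le d(r)\le\rho(r+1)$, it holds that $(d(r)-1)^+\le\omega(r)d(r)$. Therefore

$$\big(h(r+1)-h(r)\big)^+\le\omega(r)\big(h(r+1)-h(r)+h(r)h(r+1)\big).$$

Integrate this and shift the variable in the first term; there is no boundary term, because $h$ vanishes at infinity. The integral in the statement is then at most

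$$I(\rho):=\int_0^\infty\frac\lambda r\Big(\frac{\lambda\omega(r)}{r+1}-\omega(r)+\omega(r-1)\Big)^+\mathrm dr.$$

If $\rho=1/2$ then the bracket is non-positive for $r\le2$, and for $r\ge2$ it equals $2(r^2-2r-1)/(r(r+1)^2)$. Hence

$$I(1/2)=4\int_{1+\sqrt2}^\infty\Big(\frac2{(r+1)^2}-\frac1{r^2}\Big)\mathrm dr=12-8\sqrt2<0.687<\log2.$$

The integrand of $I(\rho)$ is at most $9r^{-2}1_{[1/2,\infty[}(r)$, so $I(\rho)$ is continuous in $\rho$, by dominated convergence. Any $\rho>1/2$ sufficiently close to $1/2$ gives the result. □
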